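\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\diam}{diam}
\begin{document}

\title{A short proof of the dimension formula\\for random self-similar dendrites}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Croydon used a multiplicative cascade to put a random metric on a self-similar dendrite, and found its Hausdorff dimension under extra conditions that limit how often the scaling factors are small. We give a short, self-contained proof of his formula that needs none of these extra conditions. The lower bound comes from the survival of one Galton--Watson process and a union bound. No measure is built on the dendrite, and no lower tail is estimated.
\end{abstract}

\section{Introduction}

The Hausdorff dimension of a self-similar set can often be read off from its scaling factors. For random recursive constructions in Euclidean space with factors $(w(i))_{i\in S}$, Falconer \cite{Falconer} and Mauldin and Williams \cite{MW} showed that, if the pieces do not overlap and the set is non-empty, the dimension is almost surely the root $\alpha$ of
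\begin{equation}\label{alpha}
F(\alpha)=1,\qquad\text{where}\quad F(\theta):=E\sum_{i\in S}w(i)^\theta.
\end{equation}
There the ambient geometry limits the number of pieces that can crowd into a small ball. A space with an intrinsic random metric offers no such help.

This article concerns the spaces of the latter kind introduced by Croydon \cite{Croydon}. Take $S:=\{1,2,3\}$ and $c\in(0,1/2)$, and let $T\subseteq\mathbb{R}^2$ be the attractor of the maps
\[\psi_1(x,y):=\tfrac12(1-x,y),\qquad\psi_2(x,y):=\tfrac12(1+x,-y),\qquad\psi_3(x,y):=(\tfrac12+cy,cx).\]
This dendrite grows from a single edge by repeatedly cutting every edge in two and attaching a third edge at the cut. At each such replacement the three new edges are scaled by an independent copy of a random vector $(w(1),w(2),w(3))\in(0,1]^3$. Throughout we assume the two conditions under which Croydon obtains a limiting metric $R$ on $T$:

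\smallskip
\noindent{\bf (A)} $E(w(1)+w(2))=1$.

\smallskip
\noindent{\bf (B)} $\sum_{i\in S}P(w(i)=1)<1$.
\smallskip

\noindent The function $F$ is then continuous and strictly decreasing, with $F(1)>1>F(\infty)$. So (\ref{alpha}) has a unique root, and $\alpha>1$.

The main result of \cite{Croydon} is that $(T,R)$ almost surely has Hausdorff dimension $\alpha$ in each of two cases. In the first (Theorem 5 there), $w(1)+w(2)=1$ and the factors are bounded away from zero. In the second (Theorem 6), the three factors are independent and $P(w(i)\leq\varepsilon x\mid w(i)\leq x)\to0$ uniformly in $x$ as $\varepsilon\to0$. Our Theorem \ref{main} gives the formula under (A) and (B) alone, and so contains both cases.

Croydon's lower bound estimates the mass that a cascade measure gives to every small ball. In the second case this takes upper and lower tail bounds for martingale limits, an age-dependent branching process, and an exploration of the clusters of short edges. Later, Rembart and Winkel \cite[Section 4.3]{RW} found the dimension of a general class of trees made by recursive grafting onto a random segment. They assume a negative moment for the length of the segment, and argue by biasing the tree by two sampled leaves, together with an approximation. Dimension bounds for related recursive spaces are given by Broutin and Sulzbach \cite{BS} and Iziquel \cite{Iziquel}.

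We discard the short edges instead of estimating them. The third piece of a cell is separated from the other cells by the two half-edges beside it, and their lengths do not involve the randomness inside that piece. So we follow only those addresses that enter a third piece at regular intervals, each time with two half-edges that are not too short. For $s<\alpha$ we thin these addresses at random, keeping a cell of scale $l$ with probability $l^s$. What remains is a Galton--Watson tree, which is supercritical if the intervals are long. Given the metric, a set of diameter $\delta$ contains a surviving point with probability $O(\delta^s)$, and hence $T$ has positive $s$-dimensional Hausdorff measure.

Both devices have a history. Appending a fixed suffix to all words of a given length, to obtain a separated subsystem of nearly full dimension, is used by Schief \cite{Schief} for deterministic self-similar sets in metric spaces; see also \cite{Farkas} for such subsystems. Detecting dimension by percolation on a tree goes back to Hawkes \cite{Hawkes} and Lyons \cite{Lyons}, and we need only the easy, first moment, half of that method. The point here is that the suffix $3$ allows the two to be combined without losing the branching property.

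Two examples lie outside both of Croydon's cases. If the $w(i)$ are the square roots of a Dirichlet$(\frac12,\frac12,\frac12)$ vector, then $(T,R)$ is a version of the continuum random tree \cite{CH}. Each $w(i)$ is uniform on $(0,1)$, so $F(\theta)=3/(1+\theta)$ and we recover the known dimension 2. If instead all three factors equal one variable $W\in(0,1)$ with mean $\frac12$ and no finite negative moments, then the distance from $(0,0)$ to $(1,0)$ has no finite negative moments either, but the formula still holds.

Sections \ref{cascade} and \ref{metric} construct $(T,R)$. They condense the corresponding parts of \cite{Croydon}, and are included so that no result of that paper is assumed. The new argument is in Section \ref{dimension}. Apart from martingale convergence and basic facts about attractors, we use only the survival criterion for Galton--Watson processes.

\section{Cascade estimates}\label{cascade}

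Write $\Sigma_n:=S^n$ and $\Sigma_*:=\bigcup_{n\geq0}\Sigma_n$, with $\emptyset$ for the empty word and $ij$ for concatenation. We call $(w(i1),w(i2),w(i3))$ the \emph{triple at} $i$. The triples at the words $i\in\Sigma_*$ are independent and identically distributed, and together they form the cascade $w$. No independence is assumed within a triple. Put $l(\emptyset):=1$ and $l(ia):=l(i)w(ia)$ for $a\in S$, so that
\[E\sum_{i\in\Sigma_n}l(i)^\theta=F(\theta)^n.\]
The \emph{subcascade at} $i$ is $(w(ij))_{j\neq\emptyset}$. It is a copy of $w$, independent of $l(i)$.

The first lemma provides the edge lengths. It is a standard fact about cascades (cf.\ \cite{KP}).

\begin{lemma}\label{length}
The sums $Z_n:=\sum_{j\in\{1,2\}^n}l(j)$ converge almost surely to a strictly positive limit $R_\emptyset$, and $ER_\emptyset^p<\infty$ for all $p>0$.
\end{lemma}
\begin{proof}
By (A), $(Z_n)$ is a non-negative martingale of mean 1, so it converges. We have $Z_{n+1}=w(1)Z_n'+w(2)Z_n''$, where $Z_n',Z_n''$ are copies of $Z_n$, independent of each other and of the triple at $\emptyset$. The factors lie in $(0,1]$, so (A) gives $\gamma:=E(w(1)^2+w(2)^2)<1$. Let $m_p:=\sup_nEZ_n^p$. For integers $p\geq2$,
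\[EZ_{n+1}^p\leq\gamma EZ_n^p+\sum_{k=1}^{p-1}\binom pk m_km_{p-k},\]
and induction on $p$ shows that every $m_p$ is finite. Hence $R_\emptyset$ has finite moments and $ER_\emptyset=1$. Letting $n\to\infty$ in the recursion shows that $q:=P(R_\emptyset=0)$ satisfies $q=q^2$. As $q<1$, it is zero.
\end{proof}

Let $R_i$ be the same limit for the subcascade at $i$, and set $r(i):=l(i)R_i$. Almost surely, for every $i\in\Sigma_*$,
\begin{equation}\label{add}
r(i)=r(i1)+r(i2)>0.
\end{equation}
Diameters will be controlled by $D_i:=\sum_{k\geq0}\max_{j\in\Sigma_k}r(ij)$.

\begin{lemma}\label{sum}
If $\theta>\alpha$, then $\sum_{i\in\Sigma_*}(l(i)^\theta+D_i^\theta)<\infty$ almost surely. In particular, $\max_{i\in\Sigma_n}l(i)$ and $\max_{i\in\Sigma_n}D_i$ tend to zero.
\end{lemma}
\begin{proof}
Since $\theta>1$ and $F(\theta)<1$, Minkowski's inequality gives
\[\|D_\emptyset\|_\theta\leq\sum_{k\geq0}\Big(E\sum_{j\in\Sigma_k}r(j)^\theta\Big)^{1/\theta}=\|R_\emptyset\|_\theta\sum_{k\geq0}F(\theta)^{k/\theta}<\infty.\]
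Now $D_i$ is $l(i)$ times an independent copy of $D_\emptyset$. So the sum in the statement has mean $(1+ED_\emptyset^\theta)\sum_nF(\theta)^n<\infty$.
\end{proof}

\section{The random metric on the dendrite}\label{metric}

For $i\in\Sigma_n$, let $\psi_i:=\psi_{i_1}\circ\dots\circ\psi_{i_n}$. With $V^0:=\{(0,0),(1,0)\}$, define the \emph{cell} $T_i:=\psi_i(T)$ and the \emph{edge} $e_i:=\psi_i(V^0)$. Let $G_n$ be the graph with edges $(e_i)_{i\in\Sigma_n}$, and $V^n$ its vertex set. The sets $V^n$ increase to a dense subset $V^*$ of $T$.

The three maps send the rhombus with corners $(0,0)$, $(1,0)$, $(\frac12,\pm c)$ into itself, and any two of the images meet only at $(\frac12,0)$. It follows by induction that $T_i\cap T_j=e_i\cap e_j$ for distinct $i,j\in\Sigma_n$. Thus $G_{n+1}$ arises from $G_n$ by cutting each $e_i$ at its midpoint into $e_{i1}$ and $e_{i2}$, and hanging $e_{i3}$ from that midpoint. So each $G_n$ is a tree. Moreover, for $i\in\Sigma_n$ and $m\geq n$, the edges of $G_m$ whose addresses begin with $i$ form a subtree, and a path can leave this subtree only through an end-point of $e_i$.

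Give $e_i$ the length $r(i)$. By (\ref{add}), the path metrics of the trees $G_n$ are consistent, so they define a metric $R$ on $V^*$. On a tree, path length equals effective resistance, so this is the resistance metric of \cite{Croydon}. Define the \emph{gap}
\[g(i):=\min\{r(i1),r(i2)\}>0.\]

\begin{proposition}\label{geom}
Almost surely, $R$ extends by continuity to a metric on $T$ that induces the Euclidean topology. In this metric, for all $n\geq0$ and $i\in\Sigma_n$:

\noindent(a) $T_i$ is isometric to the space built from the subcascade at $i$, scaled by $l(i)$;

\noindent(b) $\diam T_i\leq4D_i$;

\noindent(c) $R(x,y)\geq g(i)$ whenever $x\in T_{i3}$ and $y\in T_j$ with $j\in\Sigma_n\setminus\{i\}$.
\end{proposition}
\begin{proof}
We first check (a)--(c) with each cell $T_k$ replaced by its dense subset $\psi_k(V^*)$. Part (a) holds because the edges descending from $e_i$ form a subtree. For $m\geq1$, each point of $\psi_i(V^m)$ is joined to $\psi_i(V^{m-1})$ by at most two edges $e_{ij}$ with $j\in\Sigma_m$, and summing over $m$ gives (b). In (c), the path from $x$ to $y$ visits both the midpoint and an end-point of $e_i$, which are at least $g(i)$ apart.

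Fix $n$. Two points of $V^*$ that are close enough in the Euclidean metric lie in level $n$ cells that coincide or share a vertex. Their $R$-distance is then at most $8\max_{i\in\Sigma_n}D_i$. By Lemma \ref{sum} and the triangle inequality, $R$ is therefore uniformly continuous on $V^*\times V^*$. It extends to a continuous pseudometric on $T$, and (a)--(c) pass to the limit.

Distinct points of $T$ lie in disjoint cells of some level $n$. Any path between these cells visits both end-points of some edge of $G_n$, so the points are at distance at least $\min_{k\in\Sigma_n}r(k)>0$. Thus $R$ is a metric. The identity map from the compact Euclidean set $T$ to $(T,R)$ is continuous, and hence a homeomorphism.
\end{proof}

\section{The dimension of $(T,R)$}\label{dimension}

Diameters, Hausdorff measures $\mathcal H^s$ and the dimension $\dim_HT=\inf\{s:\mathcal H^s(T)=0\}$ all refer to the metric $R$. The upper bound is the usual one.

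\begin{theorem}\label{upper}
Under (A) and (B), $\dim_HT\leq\alpha$ almost surely.
\end{theorem}
\begin{proof}
Let $\theta>\alpha$. The cells $(T_i)_{i\in\Sigma_n}$ cover $T$, and $\sum_{i\in\Sigma_n}(\diam T_i)^\theta\to0$ by Proposition \ref{geom}(b) and Lemma \ref{sum}. So $\mathcal H^\theta(T)=0$ almost surely.
\end{proof}

For the lower bound, fix $s\in(0,\alpha)$. As $F(s)>1$, we can choose $n\geq1$ with
\[E\sum_{j\in\Sigma_n}l(j3)^s=F(s)^nE\big(w(3)^s\big)>1.\]
The gaps are positive, so by monotone convergence there is an $\varepsilon>0$ such that
\begin{equation}\label{super}
E\sum_{j\in\Sigma_n}l(j3)^s\mathbf 1_{\{g(j)\geq\varepsilon\}}>1.
\end{equation}

Call the words $j3$ with $j\in\Sigma_n$ \emph{blocks}. Let $\Gamma\subseteq\Sigma_*$ be the set of finite concatenations of blocks. We view $\Gamma$ as a tree rooted at $\emptyset$, in which a \emph{step} appends one block. A \emph{ray} $\omega$ is an infinite sequence of steps from the root. The cells $T_v$ along it shrink to a point $\pi(\omega)\in T$.

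Let $(\xi_v)_{v\in\Gamma}$ be uniform variables on $(0,1)$, independent of each other and of $w$. Say that the step from $v$ to $vj3$ is
\[\text{\emph{good} if }\ g(vj)\geq\varepsilon l(v),\qquad\qquad\text{\emph{open} if }\ \xi_{vj3}\leq\big(l(vj3)/l(v)\big)^s.\]
A vertex or ray of $\Gamma$ is good, or open, if all its steps from the root are. Goodness depends on $w$ only. Writing $P(\,\cdot\mid w)$ for probability over $\xi$ with $w$ held fixed, a telescoping product gives
\begin{equation}\label{open}
P(v\text{ is open}\mid w)=l(v)^s,\qquad v\in\Gamma.
\end{equation}
We shall compare $\mathcal H^s(T)$ with
\[Y:=P(\text{some ray is good and open}\mid w).\]

\begin{lemma}\label{survive}
$P(Y>0)>0$.
\end{lemma}
\begin{proof}
Let $K$ be the set of words that do not begin with a block. Every word is uniquely of the form $vk$ with $v\in\Gamma$ and $k\in K$, so the sets $vK$, $v\in\Gamma$, are disjoint.

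Let $v\in\Gamma$ and $j\in\Sigma_n$. The ratios $l(vja)/l(v)$, $a\in S$, involve only the triples at words $vk$ with $k$ a prefix of $j$. The variables $R_{vj1}$ and $R_{vj2}$ involve only those with $k$ beginning with $j1$ or $j2$. All these $k$ lie in $K$. Hence the set of good open steps out of $v$ is a function, the same for every $v$, of the triples at the words of $vK$ and of $(\xi_{vj3})_{j\in\Sigma_n}$.

These sets are therefore independent and identically distributed, and the good open vertices form a Galton--Watson tree. Its mean offspring number is the left side of (\ref{super}). A Galton--Watson tree with mean greater than 1 is infinite with positive probability \cite[Chapter I]{AN}, and an infinite, locally finite tree contains a ray. So $EY>0$.
\end{proof}

\begin{lemma}\label{cover}
$\mathcal H^s(T)\geq\varepsilon^sY$ almost surely.
\end{lemma}
\begin{proof}
Fix $w$. Suppose two good rays $\omega,\omega'$ part at $v\in\Gamma$, continuing to $vj3$ and $vj'3$ with $j\neq j'$. Proposition \ref{geom}(c), applied to $vj$ and $vj'$, gives
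\begin{equation}\label{sep}
R(\pi(\omega),\pi(\omega'))\geq g(vj)\geq\varepsilon l(v).
\end{equation}

Let $(A_k)$ be a countable cover of $T$, and take any numbers $\delta_k>\diam A_k$. Discard the sets that contain no point $\pi(\omega)$ with $\omega$ good. For each remaining $k$, choose a good ray $\omega_k$ with $\pi(\omega_k)\in A_k$. Let $v_k$ be its first vertex with $\varepsilon l(v_k)<\delta_k$, which exists by Lemma \ref{sum}. By (\ref{sep}), a good ray that parts from $\omega_k$ before $v_k$ ends at distance at least $\delta_k$ from $\pi(\omega_k)$, and so outside $A_k$.

It follows that every good ray passes through some $v_k$. These vertices do not depend on $\xi$, so (\ref{open}) gives
\[Y\leq\sum_kP(v_k\text{ is open}\mid w)=\sum_kl(v_k)^s\leq\varepsilon^{-s}\sum_k\delta_k^s.\]
Now take the infimum over the $\delta_k$ and over the covers.
\end{proof}

\begin{theorem}\label{main}
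Under (A) and (B), $\dim_HT=\alpha$ almost surely.
\end{theorem}
\begin{proof}
Let $Y_i$ be the variable $Y$ computed from the subcascade at $i$. By Proposition \ref{geom}(a) and Lemma \ref{cover}, almost surely
\[\mathcal H^s(T)\geq\mathcal H^s(T_i)\geq l(i)^s\varepsilon^sY_i\qquad\text{for all }i\in\Sigma_*.\]
The subcascades at $1,21,221,\dots$ are independent copies of $w$. By Lemma \ref{survive}, almost surely one of them has $Y_i>0$, and so $\mathcal H^s(T)>0$. Letting $s$ increase to $\alpha$ along a sequence gives $\dim_HT\geq\alpha$ almost surely, and Theorem \ref{upper} gives the reverse inequality.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AN} K.B. Athreya and P.E. Ney, \emph{Branching Processes}, Springer, 1972.
\bibitem{BS} N. Broutin and H. Sulzbach, Self-similar real trees defined as fixed points and their geometric properties, arXiv:1610.05331.
\bibitem{Croydon} D.A. Croydon, The Hausdorff dimension of a class of random self-similar fractal trees, \emph{Adv. in Appl. Probab.} 39 (2007), 708--730. Theorem numbers refer to arXiv:1210.5862.
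\bibitem{CH} D.A. Croydon and B.M. Hambly, Self-similarity and spectral asymptotics for the continuum random tree, \emph{Stochastic Process. Appl.} 118 (2008), 730--754.
\bibitem{Falconer} K.J. Falconer, Random fractals, \emph{Math. Proc. Cambridge Philos. Soc.} 100 (1986), 559--582.
\bibitem{Farkas} \'A. Farkas, Dimension approximation of attractors of graph directed IFSs by self-similar sets, arXiv:1505.05746.
\bibitem{Hawkes} J. Hawkes, Trees generated by a simple branching process, \emph{J. London Math. Soc.} (2) 24 (1981), 373--384.
\bibitem{Iziquel} L. Iziquel, Self-similar random structures defined as fixed points of distributional equations, arXiv:2204.10781.
\bibitem{KP} J.-P. Kahane and J. Peyri\`ere, Sur certaines martingales de Benoit Mandelbrot, \emph{Adv. Math.} 22 (1976), 131--145.
\bibitem{Lyons} R. Lyons, Random walks and percolation on trees, \emph{Ann. Probab.} 18 (1990), 931--958.
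\bibitem{MW} R.D. Mauldin and S.C. Williams, Random recursive constructions: asymptotic geometric and topological properties, \emph{Trans. Amer. Math. Soc.} 295 (1986), 325--346.
\bibitem{RW} F. Rembart and M. Winkel, Recursive construction of continuum random trees, \emph{Ann. Probab.} 46 (2018), 2715--2748. Section numbers refer to arXiv:1607.05323.
\bibitem{Schief} A. Schief, Self-similar sets in complete metric spaces, \emph{Proc. Amer. Math. Soc.} 124 (1996), 481--490.
\end{thebibliography}

\end{document}
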